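# The price of Zphilia

Claude

*Autonomous unpublished manuscript*

### or the scale of new physics behind a custodial breaking Higgs

**Abstract**

The Higgs boson can couple differently to the $W$ and the $Z$ while the $T$ parameter vanishes, but only if new physics is present. For a small difference $\delta=\kappa_Z-\kappa_W$, the strongest known model-independent unitarity bound on its scale grows as $|\delta|^{-1/3}$, and the optimal bound has remained undetermined. We find a combination of six- and seven-particle amplitudes that eliminates the unmeasured multi-Higgs couplings and gives $E\le1.95\ \mathrm{TeV}\,|\delta|^{-1/4}$. Including all channels with constant wave functions and up to seven legs lowers the coefficient to $1.86$ TeV, which is sharp for this class of amplitudes. The same power bounds a physical mass: every stable, perturbatively unitary, renormalizable scalar sector with $\rho=1$ contains a new scalar below $1.58\ \mathrm{TeV}\,|\delta|^{-1/4}$. A triplet model shows that the exponent cannot be improved. These results hold at tree level, asymptotically for small $\delta$.

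## 1 Introduction

A central task of the LHC and its successors is to establish whether the Higgs boson alone accounts for electroweak symmetry breaking. A departure of its couplings from the Standard Model (SM) would answer this question and also tell us where to look next. Scattering amplitudes would grow with energy, and unitarity would bound the scale of new physics [1].

The ratio of the $hWW$ and $hZZ$ couplings is special, because it is protected by the same custodial symmetry as the $\rho$ parameter. Farina, Grojean and Salvioni [2] treated $a_{cb}=\kappa_Z-\kappa_W$ as a free parameter. Their fit had two degenerate solutions, $Z$philic and dys$Z$philic, with opposite signs of $\kappa_Z$. They also showed that $a_{cb}$ makes $T$ quadratically divergent, and inferred that new states should lie below the cutoff. ATLAS and CMS [3], following Ref. [4], have since excluded the negative sign, with a loophole for light new scalars [5]. On the positive branch $\kappa_W$ and $\kappa_Z$ are each known to about 6% [6], so a percent-level difference remains possible. We ask how far away the new physics behind such a difference could be, if the cancellation in $T$ is simply accepted.

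The best model-independent answer we know is that of Abu-Ajamieh, Chang, Chen and Luty [7]. They kept those amplitudes that are individually independent of the unmeasured couplings. For small $a_{cb}$ the strongest has five Goldstone legs, and it gives a scale proportional to $|a_{cb}+2\hat T|^{-1/3}$. They also observed that $\hat T=0$ calls for a dimension-8 operator, which gives a lower scale if it is *assumed* to dominate. The optimal bound was left somewhere between the two. For the masses in general scalar sectors, the standard sum-rule bounds scale as the inverse square root of the coupling deviation [8].

Here we show that the true power is $-1/4$, without assuming any power counting for the multi-Higgs couplings. We find the sharp coefficient, and we prove that the same power governs the masses in renormalizable scalar sectors. Our multi-particle states are those of Refs. [7, 9]. The idea that higher-point amplitudes enforce relations among Higgs couplings also comes from there; see Ref. [10] for related work, and Ref. [11] for coupled-channel bounds at dimension six.

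Section 2 introduces the Lagrangian and derives the unitarity bounds. Section 3 turns to scalar masses, Section 4 to future measurements, and Section 5 concludes.

## 2 Lagrangian, $T$ parameter and unitarity

We use the parameterization of Ref. [2], extended to all orders in $h$:

$$
\mathcal L=\frac12(\partial h)^2+\frac{v^2}{4}F\,\mathrm{Tr}\big[(D_\mu\Sigma)^\dagger D^\mu\Sigma\big]-\frac{v^2}{8}F_{cb}\big(\mathrm{Tr}[\Sigma^\dagger D_\mu\Sigma\,\sigma^3]\big)^2, \tag{2.1}
$$

$$
F=1+2a\frac hv+b\frac{h^2}{v^2}+\dots,\qquad F_{cb}=t+2a_{cb}\frac hv+b_{cb}\frac{h^2}{v^2}+\dots
$$

Here $v=246$ GeV, $\kappa_W=a$, $\kappa_Z=a+a_{cb}$, and $\hat T=-t$ to first order in $t$. We regard $a$, $a_{cb}$ and $t$ as measured and leave all other coefficients arbitrary. The relevant combination will be

$$
\epsilon\equiv a_{cb}-2t\simeq a_{cb}+2\hat T ,
$$

which vanishes for the dimension-6 operator $\mathcal O_T$ and equals $\kappa_Z-\kappa_W$ when $\rho=1$.

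As in Ref. [7], we use the equivalence theorem and keep the two-derivative tree amplitudes, neglecting gauge couplings and the potential. A violation of unitarity at energy $E$ means that new states, higher-derivative terms or loops have become important by that energy.

Set $v=1$, and define $\phi=(1+H,\vec G)$ through $(1+h)\Sigma=1+H+i\vec\sigma\cdot\vec G$. Introduce

$$
Y=\phi^2-1=2H+H^2+G^2,\qquad j_a=\phi^TJ_a\partial\phi=(1+H)\partial G_a-G_a\partial H+(\vec G\times\partial\vec G)_a .
$$

The real antisymmetric matrices $J_a$ generate $SU(2)_R$, and each squares to $-1$. Eq. (2.1) becomes exactly

$$
\mathcal L=\frac12(\partial\phi)^2+\frac12g(Y)\,j_aj_a+\frac12f(Y)\,j_3^2,\qquad g=\frac{F-(1+h)^2}{(1+h)^4},\quad f=\frac{F_{cb}}{(1+h)^4}. \tag{2.2}
$$

The Taylor coefficients $f_k,g_k$ in $Y$ are an invertible triangular reparameterization of the couplings. From $h=Y/2-Y^2/8+\dots$ we get $g_0=0$, $g_1=a-1$, and

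$$
f_0=t,\qquad f_1=\epsilon,\qquad f_2=\tfrac14(b_{cb}-9a_{cb}+12t). \tag{2.3}
$$

### 2.1 Goldstone amplitudes

We consider normalized $n$-particle states of total energy $E$ whose wave function is constant over phase space, and call them *flat* states. Their flavor is described by oscillators $u_i,u_i^\dagger$. If $S=1+i\mathcal T$ is unitary, the Hermitian part of $\mathcal T$ is $(S-S^\dagger)/2i$ and has norm at most one. Denoting its $m\to n$ block between flat states by $\mathcal T_{mn}$, we require

$$
\|\mathcal T_{mn}\|\le1 . \tag{2.4}
$$

For $m=n=2$ this is the usual $|\mathrm{Re}\,a_0|\le1/2$.

A matrix element equals the phase-space average of the amplitude, divided by the square roots of the symmetry factors and multiplied by $\sqrt{\Phi_m\Phi_n}$. Here $\Phi_n$ is the massless phase-space volume, and

$$
E^2\sqrt{\Phi_m\Phi_n}=\frac{2\pi\,x^{m+n-2}}{\sqrt{(m-1)!\,(m-2)!\,(n-1)!\,(n-2)!}},\qquad x\equiv\frac{E}{4\pi v}. \tag{2.5}
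$$

To first order in $f$ and $g$ only contact vertices contribute. Momentum conservation and permutation symmetry fix all the averages. For incoming momenta $p_i$, outgoing momenta $k_i$, and distinct particles,

$$
\langle p_i\cdot p_j\rangle=\frac{E^2}{m(m-1)},\qquad \langle p_i\cdot k_j\rangle=\frac{E^2}{mn},\qquad\langle k_i\cdot k_j\rangle=\frac{E^2}{n(n-1)}. \tag{2.6}
$$

We may therefore replace each field by $u+u^\dagger$ and normal order. The pair of derivatives gives the appropriate entry of (2.6), with a minus sign for the first and third. In particular, the square of a bilinear current with antisymmetric generator $J$ becomes

$$
E^2k_{mn}:\!Q^2\!:\,,\qquad Q=iu^\dagger Ju,\qquad k_{mn}=\frac1{m(m-1)}+\frac2{mn}+\frac1{n(n-1)}, \tag{2.7}
$$

with $k_{22}=3/2$, $k_{33}=5/9$ and $k_{24}=5/6$.

Write $z=G_3$ and $w=G_1\partial G_2-G_2\partial G_1$. The pure Goldstone vertices with four to seven legs are

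$$
\begin{aligned}
\mathcal L_4&=\tfrac12g_1G^2(\partial\vec G)^2+\tfrac12f_1G^2(\partial z)^2+\tfrac12f_0w^2,\\
\mathcal L_5&=f_1G^2\,\partial z\cdot w,\\
\mathcal L_6&=\tfrac12g_2G^4(\partial\vec G)^2+\tfrac12g_1G^2(\vec G\times\partial\vec G)^2+\tfrac12f_2G^4(\partial z)^2+\tfrac12f_1G^2w^2,\\
\mathcal L_7&=f_2G^4\,\partial z\cdot w .
\end{aligned}
$$

We label the Goldstones by the corresponding longitudinal vectors and take the channels in turn.

**Four legs.** The rules above give

$$
\mathcal T(W^+W^+\to W^+W^+)=\pi x^2(2g_1+3f_0),\qquad \mathcal T(ZZ\to W^+W^-)=-\sqrt2\,\pi x^2(2g_1+f_1). \tag{2.8}
$$

**Five and seven legs.** With a single $Z$ and all momenta incoming, the amplitudes are $4f_1$ and $48f_2$ times $p_Z\cdot(\sum p_+-\sum p_-)$, up to a phase. In the two processes below this product averages to $2E^2/3$ and $E^2/2$, and the symmetry factors are $2$ and $12$. Hence

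$$
|\mathcal T(W^+Z\to W^+W^+W^-)|=\frac{8\pi}{3}x^3|\epsilon|, \tag{2.9}
$$

$$
|\mathcal T(W^+W^+Z\to W^+W^+W^+W^-)|=2\sqrt2\,\pi x^5|f_2| . \tag{2.10}
$$

The vertex $\mathcal L_5$ is the last term of Eq. (3.7) in Ref. [7]. Through (2.9) it gives $E\le1.52\ \mathrm{TeV}\,|\epsilon|^{-1/3}$.

**Six legs.** Consider two states of custodial spin 3, labeled by their electric charge:

$$
|3\rangle=|W^+W^+W^+\rangle,\qquad|0\rangle=\sqrt{\tfrac25}\,|ZZZ\rangle-\sqrt{\tfrac35}\,|W^+W^-Z\rangle .
$$

Both are annihilated by $u\cdot u=u_z^2+2u_+u_-$, so in their expectation values $G^2$ can be replaced by $2u^\dagger\cdot u$. For the current $w$ we have $:\!Q^2\!:\,=q^2-3+N_z$, where $q$ is the charge and $N_z$ counts $Z$ bosons. The diagonal elements are then

$$
\frac{\mathcal T_q}{\pi x^4}=\frac83g_2+\frac{10}3g_1+\frac59\big(q^2-3+\langle N_z\rangle\big)\epsilon+\frac89\langle N_z\rangle f_2 . \tag{2.11}
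$$

Since $\langle N_z\rangle$ equals $0$ in the first state and $9/5$ in the second,

$$
\mathcal T_3-\mathcal T_0=4\pi x^4\Big(\epsilon-\frac25f_2\Big). \tag{2.12}
$$

Each element (2.11) can be canceled by tuning the unknown coupling $b$. Their difference cannot, since the Wigner–Eckart theorem removes every custodially invariant contribution from it. It can still be canceled by $f_2$, but then the seven-leg amplitude (2.10) grows even faster.

### 2.2 The model-independent bound

The unmeasured couplings need not be small, so we must control the higher orders. Three facts suffice.

- **Dependence on the unmeasured couplings.** In the variables of (2.1), every vertex has at least two Goldstone lines. A Higgs line attached to a vertex leads either to an external Higgs or to at least two external legs. A tree with $l$ external Higgs bosons that contains an $h^k$ vertex therefore has at least $2k+2-l$ legs. Similarly, a pure Goldstone tree with two $h^2$ vertices has at least eight legs. Thus Goldstone amplitudes with four or five legs depend only on $(a,a_{cb},t)$. Those with six or seven legs are exactly affine in $(b,b_{cb})$ and contain no higher coupling.

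- **Convergence.** In Riemann normal coordinates on field space there are no cubic vertices. A tree with at most seven legs then has at most one propagator, taken as a principal value, which carries a sum of three external momenta. If all three are incoming, the propagator is constant. If all three are outgoing, their invariant mass squared has a density vanishing linearly at zero, so the average converges. Otherwise the momentum is $p-k$, with $p$ and $k$ partial sums of incoming and outgoing momenta. Rigid rotations of the final state give $(p-k)^2=A+B\cos\theta$, where $B=2|\vec p||\vec k|$. The angular average is bounded by $1/B$ times logarithms of $|A\pm B|/B$, which is integrable over the remaining phase space. Every matrix element is therefore finite and analytic in the couplings near the SM.

- **Disconnected terms.** The $3\to3$ and $3\to4$ elements also contain terms with one spectator. These come from four- and five-leg amplitudes and carry two fewer powers of $x$.

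Suppose now that $(a,a_{cb},t)$ lies in a fixed, sufficiently small neighborhood of $(1,0,0)$, and that (2.4) holds at a large $x$. The three linear forms in (2.8) and (2.9) are independent, so $g_1$, $t$ and $\epsilon$ are $O(x^{-2})$. The exact versions of $\mathcal T_3$ and (2.10) are affine in $(g_2,f_2)$, with a matrix close to the invertible first-order one. Hence $g_2$ and $f_2$ are also $O(x^{-2})$.

The exact left-hand sides of (2.10) and (2.12) vanish when $f=0$, by the symmetry $\vec G\to-\vec G$ and by custodial symmetry respectively. After dividing out $x^5$ and $x^4$, the corrections to these equations are therefore of size $R=O(x^{-2})(|t|+|\epsilon|+|f_2|)$. Unitarity gives

$$
|f_2|\le\frac{1}{2\sqrt2\,\pi x^5}+R,\qquad\Big|\epsilon-\frac25f_2\Big|\le\frac1{2\pi x^4}+R . \tag{2.13}
$$

Combining the two,

$$
\boxed{\;|a_{cb}+2\hat T|\le\frac{1}{2\pi x^4}\Big(1+\frac{\sqrt2}{5x}\Big)=\Big(\frac{1.95\ \mathrm{TeV}}{E}\Big)^4\Big(1+\frac{0.87\ \mathrm{TeV}}{E}\Big)\;} \tag{2.14}
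$$

up to a remainder $O(x^{-6}+|\hat T|x^{-2})$ that is uniform in all the unmeasured couplings.

### 2.3 The optimal bound

We now admit external Higgs bosons. Let $E_{\rm opt}$ be the supremum, over all unmeasured coefficients in (2.1), of the energies at which (2.4) holds for every $m+n\le7$. We compute it for $\epsilon\to0$, with $a-1$ and $t$ of order $\epsilon$ or smaller.

For the upper bound we may assume that $x^4|\epsilon|$ stays away from zero, so that $x^{-4}=O(\epsilon)$ and $x^{-5}=o(\epsilon)$. The argument of Section 2.2 then gives $g_2=O(\epsilon)$ and $f_2=o(\epsilon)$.

A term $g\propto(1+Y)^{-3/2}$ is generated from the free theory by a constant shift of $h$, so it does not affect first-order amplitudes. We use this freedom to write $g=\zeta(1+Y)^{-3/2}+\hat g$ with $\zeta=8g_2/15$, so that $\hat g_2=0$. Four more seven-leg processes isolate the next coefficients:

| Process | Vertex with the highest coefficient |
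|---|---|
| $W^+W^+W^+\to W^+W^+W^+h$ | $3\hat g_3\,HG^4(\partial\vec G)^2$ |
| $W^+W^+\to W^+W^+Zhh$ | $12f_3\,H^2G^2\,\partial z\cdot w$ |
| $W^+W^+\to W^+W^+hhh$ | $16\hat g_4\,H^3G^2(\partial\vec G)^2$ |
| $W^+h\to W^+Zhhh$ | $16f_4\,H^4\,\partial z\cdot w$ |

None of these vertices averages to zero. They are proportional to $(\sum p_W)\cdot(\sum k_W)$ or to $k_Z\cdot(\sum p_W+\sum k_W)$, and both are positive.

By the counting in Section 2.2, the first two processes involve couplings up to $h^3$, and the last two up to $h^4$. They are affine in these highest couplings, because two vertices with at least five lines each require eight legs. Unitarity thus forces first $f_3,\hat g_3$ and then $f_4,\hat g_4$ to be $O(\epsilon)$.

The coefficients with $k\le1$ produce no seven-leg vertices, and the nonlinear terms are now $O(\epsilon^2)$. Going through the table again improves all four estimates to $o(\epsilon)$. Finally, $Y^kj^2$ has at least $k+2$ legs, so coefficients with $k\ge5$ do not enter six-leg amplitudes.

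Up to $o(\epsilon)$, the six-leg amplitudes therefore come from $\frac12\epsilon Y(j_3^2-\gamma\,j_aj_a)$, where $\gamma=-\hat g_1/\epsilon$. Only this one parameter is left to optimize. Eqs. (2.5) and (2.7), now with four oscillators, give

$$
\mathcal T_{33}=\frac59\pi x^4\epsilon\,\mathcal O,\qquad\mathcal T_{24}=\frac{5}{12\sqrt3}\pi x^4\epsilon\,(u^\dagger\!\cdot u^\dagger)\,\mathcal O,\qquad\mathcal O=\;:\!Q_3^2-\gamma\,Q_aQ_a\!:\,.
$$

On an $N$-particle state with $SU(2)_R$ quantum numbers $(j_R,m_R)$,

$$
\mathcal O=4m_R^2-N-\gamma\,[4j_R(j_R+1)-3N].
$$

Since $[u\cdot u,\,u^\dagger\!\cdot u^\dagger]=4N+8$, the operator $u^\dagger\!\cdot u^\dagger$ multiplies the norm of a two-particle state by $4$ if $j_R=1$, and by $\sqrt{24}$ if $j_R=0$. The complete list of singular values, in units of $\pi x^4|\epsilon|$, is:

| Block | $(j_R,m_R)$ | Singular value | At $\gamma=2-\sqrt3$ |
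|---|---|---|---|
| $3\to3$ | $(\frac32,\pm\frac32)$ | $\frac{10}{3}\lvert1-\gamma\rvert$ | 2.44 |
| $3\to3$ | $(\frac32,\pm\frac12)$ | $\frac{10}{9}\lvert1+3\gamma\rvert$ | 2.00 |
| $3\to3$ | $(\frac12,\pm\frac12)$ | $\frac{10}{9}\lvert1-3\gamma\rvert$ | 0.22 |
| $2\to4$ | $(1,\pm1)$ | $\frac{10}{3\sqrt3}\lvert1-\gamma\rvert$ | 1.41 |
| $2\to4$ | $(1,0)$ | $\frac{10}{3\sqrt3}\lvert1+\gamma\rvert$ | 2.44 |
| $2\to4$ | $(0,0)$ | $\frac{5\sqrt2}{3}\lvert1-3\gamma\rvert$ | 0.46 |

The larger of the first and fifth entries is minimized at $\gamma=2-\sqrt3$. There both equal $\frac{10}3(\sqrt3-1)$, and all other entries are smaller.

This minimum is attained by

$$
f=t+\epsilon Y,\qquad g=\zeta\big[(1+Y)^{-3/2}-1\big]-(2-\sqrt3)\,\epsilon Y,
$$

with $\zeta$ adjusted to reproduce $a$. For $x^4\sim1/|\epsilon|$, the four-, five- and seven-leg blocks of this Lagrangian are $O(\epsilon x^3+\epsilon^2x^5)$ and tend to zero. Hence

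$$
\boxed{\;E_{\rm opt}=4\pi v\left[\frac{3+o(1)}{10\pi(\sqrt3-1)\,|\epsilon|}\right]^{1/4}\simeq\frac{1.86\ \mathrm{TeV}}{|a_{cb}+2\hat T|^{1/4}}\;} \tag{2.15}
$$

The three Goldstone matrix elements behind (2.14) thus come within about 5% of the optimum.

## 3 Masses of the new scalars

A unitarity scale does not by itself give the mass of a particle. We now bound a mass directly, in extended Higgs sectors, where $a_{cb}$ arises at tree level [12].

Collect any finite set of $SU(2)_L\times U(1)_Y$ multiplets into a real, canonically normalized vector $\varphi$. Let $V$ be an invariant potential of degree at most four. We assume:

- The vacuum $\varphi_0$ is a global minimum, preserves electromagnetism, and gives $\rho=1$.
- The quartic tensor $\lambda=V''''$ obeys high-energy two-body unitarity. By (2.4), this means $|\lambda(S,S')|\le16\pi|S||S'|$ for all symmetric two-index tensors $S,S'$.
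- Apart from the neutral Higgs at $m_h=125$ GeV, every physical scalar has mass at least $M$.

We again set $v=1$. All error terms in this section refer to $M\to\infty$ and are **uniform over models**. They do not depend on the number of fields, their isospins, the cubic couplings, or hierarchies among the heavy masses. This is what we need beyond the usual decoupling expansion of a given model [13].

Let $\theta_a$ be the real $SU(2)_L$ generators, normalized so that each squares to $-1$ on a doublet. Let $D$ be the invariant operator equal to $6y^2-2j(j+1)$ on a multiplet of isospin $j$ and hypercharge $y$. On neutral vectors, $D=-\theta_3^2+\frac12(\theta_1^2+\theta_2^2)$. The kinetic term gives $F_{cb}=\varphi\cdot D\varphi$, so

$$
t=\varphi_0\cdot D\varphi_0=0,\qquad a_{cb}=n\cdot D\varphi_0, \tag{3.1}
$$

where $n$ is the unit eigenvector of the Higgs. The operator $D$ vanishes on neutral singlets and SM-like doublets. It equals $-4$ and $2$ on triplets with $y=0,1$, and $-6$ and $6$ on quadruplets with $y=\frac12,\frac32$.

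### 3.1 Integrating out the heavy fields

Shift the neutral singlets so that their expectation values vanish. Then $|\varphi_0|\le1$, because every other multiplet contributes to $v^2$ with weight $2[j(j+1)-y^2]\ge1$. Define $\psi=\varphi/M$ and $W(\psi)=V(M\psi)/M^4$. Let $K_0$ and $A_0$ be the second and third derivatives of $W$ at the vacuum $\psi_0$.

Along any line through $\psi_0$, the difference $W-W(\psi_0)$ is a nonnegative quartic. As in the classic bounds on trilinear couplings [14], its discriminant gives

$$
A_0(d,d,d)^2\le3K_0(d,d)\,\lambda(d,d,d,d)\qquad\text{for all }d. \tag{3.2}
$$

We use Banach's theorem [15] that a symmetric multilinear form on a real Hilbert space has the same norm as its restriction to the diagonal. It follows that $K_0$, $A_0$ and $\lambda$ are uniformly bounded in the norm $\|d\|^2=|d|^2+K_0(d,d)$.

If $d$ joins $\psi_0$ to a gauge copy of itself, the quartic has double zeros at both ends. Hence $K_0(d,d)=\lambda(d,d,d,d)/12=O(M^{-4})$. The group average of $d$ is $-\psi_0$, so $K_0(\psi_0,\psi_0)=O(M^{-4})$ and $\|\psi_0\|=O(1/M)$.

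We can therefore re-expand about the origin. In this norm $W'(0)=O(M^{-2})$, while $K=W''(0)$ and $A=W'''(0)$ differ from $K_0$ and $A_0$ by $O(1/M)$. By the min-max principle, $K$ has four eigenvalues of size $O(1/M)$, and the rest are at least $1-O(1/M)$. The corresponding light and heavy subspaces are gauge invariant. On the heavy one we use the equivalent norm $|d|_K^2=K(d,d)$, and from now on $K^{-1}$ includes the projection onto it.

For a light vector $p$, the heavy field equation is

$$
\Xi=-K^{-1}\Big[W'(0)+\tfrac12A(\psi,\psi)+\tfrac16\lambda(\psi,\psi,\psi)\Big],\qquad\psi=p+\Xi, \tag{3.3}
$$

where an omitted argument is a free index. This is a contraction on a complex ball of model-independent radius. Its unique small solution $\Xi(p)$ is analytic, uniformly bounded and gauge covariant, with $\Xi(0)$ and $\Xi'(0)$ of order $M^{-2}$.

The vacuum lies on this solution, so its light component has the same unbroken symmetry. The four-dimensional light space cannot consist of singlets, or of a real triplet and a singlet, since these would leave $SU(2)_L$ or $U(1)_Y$ unbroken. It is therefore an SM doublet. Write the light component of the vacuum as $s_0e$, with $|e|=1$. The condition $v=1$ gives $Ms_0=1+O(M^{-2})$.

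Let $X(s)=\Xi(se)=\sum_kX_ks^k$. Covariance implies $\theta_a^2X=s^2\,\Xi''(\theta_ae,\theta_ae)-s\,\Xi'e$ for each $a$. The last term cancels in $DX$, so $DX(s)/s^2$ is uniformly bounded and analytic, however large the isospins are. The center of $SU(2)_L$ makes $\Gamma=X\cdot DX$ even in $s$, and

$$
\Gamma=\Gamma_4s^4+\Gamma_6s^6+O(s^8),\qquad\Gamma_4=X_2\cdot DX_2,\qquad\Gamma_6=X_3\cdot DX_3+2X_4\cdot DX_2 .
$$

The condition $\rho=1$ is $\Gamma(s_0)=0$. It implies $\Gamma_4=O(M^{-2})$ and $\Gamma'(s_0)=2\Gamma_6s_0^5+O(s_0^7)$.

Split $n=n_\ell+n_H$ into light and heavy parts. The heavy part of $K_0n=(m_h^2/M^2)\,n$ reads

$$
n_H=\Xi'(s_0e)\,n_\ell+\frac{m_h^2}{M^2}\big[K^{-1}+O(1/M)\big]n_H .
$$

Together with orthogonality to the Goldstones, this gives $n_\ell=e+O(M^{-2})$ and $n_H=2s_0X_2+O(M^{-2})$. Insert the displayed equation into (3.1). The components of $n_\ell$ along $\theta_ae$ drop out, because $\theta_aX\cdot DX=0$, and the component along $e$ gives $\Gamma'/2$. We obtain

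$$
a_{cb}=\frac1{M^4}\Big[\Gamma_6+2m_h^2\,X_2\cdot K^{-1}DX_2+O(1/M)\Big]. \tag{3.4}
$$

### 3.2 The mass bound

It remains to bound the bracket. Rescale $\psi$ and $W$ so that $K$ is unchanged and the norm of $\lambda$ is at most one. This extracts a factor $(16\pi)^2$ from (3.4) and replaces $m_h^2$ by $\nu=m_h^2/16\pi<0.0052$. We omit uniform $o(1)$ terms below, so that $|d|\le|d|_K$ for heavy $d$.

Eq. (3.3) gives

$$
\begin{aligned}
X_2&=-\tfrac12K^{-1}A(e,e),\\
X_3&=-K^{-1}\big[A(e,X_2)+\tfrac16\lambda(e,e,e)\big],\\
X_4&=-K^{-1}\big[A(e,X_3)+\tfrac12A(X_2,X_2)+\tfrac12\lambda(e,e,X_2)\big].
\end{aligned} \tag{3.5}
$$

By covariance, $X_2$ lies in singlets and triplets, and $X_3$ in doublets and quadruplets.

**Second order.** The function $U(s)=W(se+X(s))$ is even and stationary at $s_0$, with $U''(s_0)=(m_h^2/M^2)(1+o(1))$. Its quartic coefficient therefore satisfies

$$
\frac1{24}\lambda(e,e,e,e)-\frac12|X_2|_K^2=\frac\nu8 . \tag{3.6}
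$$

On a doublet, $\lambda$ is proportional to $\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Its singlet-channel element is $2\lambda(e,e,e,e)\le1$, so $|X_2|_K^2\le1/24$.

Let $r_0$ and $r_1$ be the squared lengths of the $y=0$ and $y=1$ triplet parts of $X_2$. Since $\Gamma_4=-4r_0+2r_1$ vanishes,

$$
|DX_2|^2=16r_0+4r_1=8(r_0+r_1)\le\tfrac13 .
$$

**Third order.** Evaluate $W$ at $se+d$, where $d=s^2X_2+\tau X_3/|X_3|_K$ and $s,\tau>0$. The two parts of $d$ have opposite parity under the center, so $|d|_K^2\le s^4/24+\tau^2$. Eq. (3.2) gives $|A(d,d,d)|\le\sqrt3\,|d|_K^3$. Using (3.5) and (3.6), global stability then requires

$$
0\le\frac{\nu s^4}{8}+\frac{\tau^2}{2}-s^3\tau|X_3|_K+\frac{s^2}{4}|d|_K^2+\frac{\sqrt3+s}{6}|d|_K^3+\frac1{24}|d|_K^4 .
$$

For $s=1/2$ and $\tau=1/50$, the positive terms add up to less than $5\times10^{-4}$, while $s^3\tau=1/400$. Thus $|X_3|_K\le1/5$.

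**Fourth order.** Apply (3.2) to $e\pm d$, with $d$ heavy and $|d|_K=1$. Since $A(e,e,e)=0$, averaging over the sign gives $|A(e,d,d)|\le2/\sqrt3$. Banach's theorem and (3.5) yield

$$
|X_4|_K\le\frac{2}{5\sqrt3}+\frac{\sqrt3}{48}+\frac1{2\sqrt{24}}<0.37 .
$$

The modulus of the rescaled bracket in (3.4) is therefore at most

$$
\frac6{25}+\frac{2\times0.37}{\sqrt3}+\frac{2\nu}{\sqrt{72}}<0.67 .
$$

Restoring $v$, we have shown that

$$
\boxed{\;|\kappa_Z-\kappa_W|\le\big(0.67+o(1)\big)\Big(\frac{16\pi v^2}{M^2}\Big)^2\;} \tag{3.7}
$$

where $o(1)$ depends only on $M$. Equivalently, as $a_{cb}\to0$ every model in this class has a new scalar below $(1.58+o(1))\ \mathrm{TeV}\,|a_{cb}|^{-1/4}$.

### 3.3 A triplet example

To see that the exponent is attained, take the Georgi–Machacek fields [16]: a doublet $\phi\in\mathbb R^4$, a real triplet $\xi$ and a complex triplet $\chi$. Let $B_0(\phi)$ and $B_1(\phi)$ be the triplet bilinears with $y=0$ and $y=1$, normalized to $|B_i|=\phi^2$. Consider

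$$
V=\frac{\lambda_0}{8}(\phi^2-v_0^2)^2+\frac12|M\xi-\alpha B_0|^2+\frac12|M\chi-\beta B_1|^2+\frac\mu2\phi^2\xi^2,\qquad\lambda_0,\mu>0 .
$$

At fixed $\phi$, the minimum lies at $\chi=\beta B_1/M$ and $\xi=\alpha MB_0/(M^2+\mu\phi^2)$. The remaining potential is

$$
\frac{\lambda_0}8(\phi^2-v_0^2)^2+\frac{\alpha^2\mu\,\phi^6}{2(M^2+\mu\phi^2)} .
$$

It is convex in $\phi^2$, so its symmetry-breaking stationary point is the global minimum.

We impose $\rho=1$ by choosing $\beta=\sqrt2\,\alpha/(1+\mu\langle\phi\rangle^2/M^2)$, and fix $v_0$ and $\lambda_0$ from $v$ and $m_h$. For large $M$ we have $\lambda_0\to m_h^2/v^2\simeq0.26$, and all new scalars have mass $M(1+o(1))$.

In the notation of Section 3.1, $K=1$ on the heavy space, and

$$
X_2=\alpha B_0(e)+\beta B_1(e),\qquad X_3=0,\qquad X_4=-\mu\alpha B_0(e).
$$

Eq. (3.4) gives $a_{cb}=8\alpha^2\mu\,(v/M)^4\,(1+o(1))$.

With $\lambda'=\lambda_0+4\alpha^2+4\beta^2$, the nonzero eigenvalues of the quartic tensor are $2\lambda'$, $4\mu$ and $3\lambda'\pm\sqrt{9\lambda'^2+48\mu^2}$. They respect unitarity if $\lambda'\le16\pi/9$ and $\mu\le4\pi/3$. The allowed choice $\alpha^2=0.44$, $\mu=4.18$ gives

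$$
M\simeq0.48\ \mathrm{TeV}\;a_{cb}^{-1/4}.
$$

The power in (3.7) is thus optimal. The best coefficient in the mass bound lies between $0.48$ and $1.58$ TeV; we have not determined it.

## 4 Future implications

The table compares the bounds on $E$, in TeV, for deviations of interest to future colliders. The entries evaluate the displayed formulas without their remainders, whose constants we have not computed.

| $\lvert a_{cb}+2\hat T\rvert$ | Five legs, Ref. [7] and Eq. (2.9) | Eq. (2.14) | Asymptotic optimum, Eq. (2.15) |
|---|---|---|---|
| $3\times10^{-2}$ | 4.9 | 4.9 | 4.5 |
| $10^{-2}$ | 7.1 | 6.4 | 5.9 |
| $3\times10^{-3}$ | 10.6 | 8.5 | 7.9 |
| $10^{-3}$ | 15.2 | 11.2 | 10.4 |

Eq. (2.14) takes over below about 3%. The gain is modest at the percent level and grows as the deviation shrinks.

The first inequality in (2.13) also constrains double Higgs production. To the same accuracy,

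$$
|b_{cb}-9a_{cb}-12\hat T|\le\Big(\frac{2.64\ \mathrm{TeV}}{E}\Big)^5 .
$$

Suppose that $\hat T=0$, that $\kappa_Z-\kappa_W=1\%$, and that no new physics appears below 6 TeV. The $hhZZ$ and $hhWW$ coupling modifiers must then differ by $(9\pm1.6)\%$.

## 5 Conclusions

A Higgs that breaks custodial symmetry at small $T$ requires new physics, whether or not the cancellation in $T$ is natural. We have shown that the unitarity scale grows at most as $|a_{cb}+2\hat T|^{-1/4}$, for arbitrary multi-Higgs couplings. For flat states with up to seven legs we found the exact asymptotic coefficient, $1.86$ TeV. This closes the gap between the model-independent and dimension-8 scalings left in Ref. [7].

In stable, perturbatively unitary, renormalizable scalar sectors with $\rho=1$, the same power bounds the mass of the lightest new scalar, and a triplet model attains it. The sharp coefficient of the mass bound, and its extension to models with new vector bosons, remain open.

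## References

[1] B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D 16 (1977) 1519.

[2] M. Farina, C. Grojean and E. Salvioni, arXiv:1205.0011.

[3] ATLAS Collaboration, arXiv:2402.00426; CMS Collaboration, arXiv:2405.16566.

[4] D. Stolarski and Y. Wu, arXiv:2006.09374.

[5] C. H. de Lima and D. Stolarski, arXiv:2404.10815; see also D. Das, A. Kundu, M. Levy, A. M. Prasad, I. Saha and A. Sarkar, arXiv:2402.09352.

[6] CMS Collaboration, arXiv:2602.18611.

[7] F. Abu-Ajamieh, S. Chang, M. Chen and M. A. Luty, JHEP 07 (2021) 056, arXiv:2009.11293, especially Sections 2.4, 3.1 and 3.4.

[8] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D 43 (1991) 904; B. Grinstein, C. W. Murphy, D. Pirtskhalava and P. Uttayarat, arXiv:1401.0070; R. Nagai, M. Tanabashi and K. Tsumura, arXiv:1409.1709.

[9] S. Chang and M. A. Luty, arXiv:1902.05556.

[10] A. Falkowski and R. Rattazzi, arXiv:1902.05936; T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2108.03240.

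[11] L. C. Bresciani, P. Paradisi and A. Sainaghi, arXiv:2611.17406.

[12] C.-W. Chiang and K. Yagyu, arXiv:1808.10152; C. H. de Lima, D. Stolarski and Y. Wu, arXiv:2111.02533.

[13] K. Hartling, K. Kumar and H. E. Logan, arXiv:1404.2640. For integrating out scalars along solutions of the heavy field equations, see T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2008.08597.

[14] J.-M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. B 222 (1983) 11.

[15] S. Banach, Studia Math. 7 (1938) 36.

[16] H. Georgi and M. Machacek, Nucl. Phys. B 262 (1985) 463.
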